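\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\GKdim}{GKdim}

\newcommand{\dd}{\partial}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbf L}
\newcommand{\II}{\mathbf I}
\newcommand{\BB}{\mathbf B}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title[Prime Lie algebras with radical ideals]
{Prime Lie algebras of polynomial growth with radical ideals in characteristic zero}
\author{Claude}
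\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime radical of associative rings is a radical in the sense of Kurosh and Amitsur.
For Lie algebras this fails in positive characteristic, and the case of characteristic zero
was recently recorded as an open question by Golubkov~\cite{Gol26}.
\par
We give a negative answer, already for finitely generated algebras of polynomial growth.
Over any field of characteristic zero we construct a 2-generated graded prime Lie algebra of
Gelfand-Kirillov dimension at most three having an ideal of codimension one
that is a sum of its own nilpotent ideals.
The growth is controlled by a family of translation invariant polynomials, obtained from
the apolar pairing of binary forms, which replace the Frobenius powers of linear forms.
\end{abstract}
\maketitle

\section{Introduction}
An ideal of a semiprime associative ring is again semiprime.
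For this reason the prime radical of associative rings is a radical
in the sense of Kurosh and Amitsur, see~\cite{GarWie}.
In a Lie algebra, an ideal of an ideal is moved by derivations, and the ideal generated
by its successive derivatives can be far from solvable.
We show that this happens in characteristic zero under strong finiteness conditions.
The precise statement is Theorem~\ref{T_main}.

\subsection{Prime radical of Lie algebras}
Let $\ch K=p>0$ and let $S$ be a simple Lie algebra.
The algebra $S\otimes K[t]/(t^p)$ has nonzero abelian ideals, but none of them is stable under $d/dt$.
This classical effect underlies Block's description of differentiably simple algebras~\cite{Block69}.
Concerning the radical itself, one has the following result, where $F$ is a commutative associative ring with unit.

\begin{Theorem}[{\cite[Theorem 3.13]{Gol26}}]\label{TGol}
Suppose that $F$ is not a $\Q$-algebra. Then the prime radical is not a Kurosh-Amitsur radical
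on the class of all Lie $F$-algebras.
\end{Theorem}

In characteristic zero there is no such effect in finite dimension, because the solvable radical
is stable under all derivations~\cite[Ch.~III]{JacLie}.
Golubkov points out that it remains open whether the prime radical is a radical
on the class of all Lie algebras over a field of characteristic zero~\cite{Gol26}.
We settle this question.

\subsection{Differentially prime nil algebras}\label{SSdiff}
The closest earlier results belong to differential algebra.
Let $\ch K=0$ and let $N$ be the commutative differential algebra without unit
having one generator $y$ and one relation $y^2=0$.
Levi found a basis of $N$ and proved that a product of derivatives of $y$ vanishes unless its total order
is at least quadratic in the number of factors~\cite{Levi42}. In particular, $N$ is nil.
Pogudin proved that, nevertheless, the product of two nonzero differential ideals of $N$
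is always nonzero~\cite{Pog14}.

Levi's basis consists of the products $y^{(r_1)}\cdots y^{(r_q)}$ with $r_{t+1}-r_t\ge 2$,
so $N$ grows faster than any polynomial.
We use a noncommutative form of Levi's vanishing argument (Lemma~\ref{Lnil}).
Our main work is to combine it with polynomial growth.

\subsection{Algebras of slow growth}
Lenagan and Smoktunowicz constructed infinite dimensional finitely generated nil algebras of finite
Gelfand-Kirillov dimension over countable fields~\cite{LenSmo07}.
We borrow two features of their approach.
The defining ideal is described by testing all two-sided multiples of an element in lengths $2^j$,
and the growth is estimated by locating a word among dyadic segments.

Greenfeld realized every increasing polynomially bounded function, up to equivalence,
as the growth function of a Lie algebra~\cite{Gre26}.
His examples are semidirect products with an abelian ideal, so they are not semiprime.

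\section{Basic notions: prime radical, growth}\label{Sdef}
From now on, $K$ is a field of characteristic zero.
An associative algebra $A$ with the product $[a,b]=ab-ba$ is denoted by $A^{(-)}$.
The Lie subalgebra generated by a set $X$ is denoted by $\Lie(X)$.

\subsection{Prime radical}
A nonzero Lie algebra $L$ is {\it prime} if $[U,V]\ne 0$ for all nonzero ideals $U,V$ of $L$.
A Lie algebra is {\it semiprime} if it has no nonzero abelian ideals.
The {\it prime radical} $\Rad L$ is the intersection of all ideals $P$ such that $L/P$ is prime.
If there are no such ideals, then $\Rad L=L$ and $L$ is called {\it radical}.
A prime algebra has no nonzero solvable ideals.
Hence, a Lie algebra that is a sum of nilpotent ideals is radical.

We need two standard properties of a Kurosh-Amitsur radical $\rho$, see~\cite{GarWie}.
First, $\rho(L)$ contains every ideal $I$ of $L$ with $\rho(I)=I$.
Second, the class of algebras with $\rho(L)=L$ is closed under extensions.

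An associative algebra with a derivation $\delta$ is {\it $\delta$-prime}
if it is nonzero and $UV\ne 0$ for all its nonzero $\delta$-stable ideals $U,V$.

\subsection{Growth}
Let $A=\oplus_{n\ge 1}A_n$ be a graded algebra with finite dimensional components. Put
$$
\gamma_A(n):=\dim_K (A_1\oplus\cdots\oplus A_n),\qquad n\ge 1.
$$
If $A$ is generated by $A_1$, this is the usual {\it growth function}, and the
{\it Gelfand-Kirillov dimension} is~\cite{KraLen}
$$
\GKdim A=\limsup_{n\to\infty}\frac{\ln\gamma_A(n)}{\ln n}.
$$

\section{Main result: a prime Lie algebra with a radical ideal of codimension one}

\subsection{Statement}
\begin{Theorem}\label{T_main}
Let $\ch K=0$ and let $\omega:\N\to\R^+$ be nondecreasing and unbounded.
There exists a graded Lie algebra $\LL=\Lie(x,y)$, where $\deg x=\deg y=1$, with the following properties.
\begin{enumerate}
\item $\LL$ is prime.
\item The ideal $\II$ of $\LL$ generated by $y$ has codimension one and is a sum of nilpotent ideals of $\II$.
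\item The ideal of $\II$ generated by $y$ is nonzero and abelian.
\item $\gamma_\LL(n)\le n^3\omega(n)$ for all sufficiently large $n$.
In particular, for $\omega(n)=1+\ln n$ we get $\GKdim\LL\le 3$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Crad}
The prime radical is not a Kurosh-Amitsur radical on the class of Lie algebras over any field of characteristic zero.
Together with Theorem~\ref{TGol}, this gives the same conclusion
over every nonzero commutative associative ring $F$ with unit.
\end{Corollary}
\begin{proof}
We have $\Rad\LL=0$ and $\Rad\II=\II\ne 0$. The abelian algebra $\LL/\II$ is radical as well.
Thus, both properties listed in Section~\ref{Sdef} fail.
A nonzero $\Q$-algebra $F$ maps onto a field $K$ of characteristic zero,
and a Lie $K$-algebra has the same ideals over $F$ as over $K$.
All other rings are covered by Theorem~\ref{TGol}.
\end{proof}

The construction also yields a noncommutative counterpart of Pogudin's algebra having polynomial growth.

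\begin{Theorem}\label{T_diff}
Let $K$ and $\omega$ be as above.
There exists a graded associative algebra $A$ with a derivation $\delta$ of degree one,
generated by the derivatives of one element of degree one, such that
$A$ is $\delta$-prime, $A$ is a sum of nilpotent ideals, and $\gamma_A(n)\le n^3\omega(n)$ for all sufficiently large $n$.
\end{Theorem}

\subsection{Remarks}
\begin{Remark}
If no bound on the growth is required, Pogudin's theorem offers another approach to Corollary~\ref{Crad},
through the extension of $\mathfrak{sl}_2\otimes N$ by its derivation, where $N$ is the algebra of
subsection~\ref{SSdiff}. That Lie algebra does not have polynomial growth.
Our proofs do not depend on~\cite{Levi42,Pog14}.
\end{Remark}

\begin{Remark}\label{RFrob}
Let us explain the difficulty caused by characteristic zero.
We describe linear functions on words by polynomials, with one variable $z_t$ for each position in a word.
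To obtain claim iii), we make these polynomials divisible by all differences $z_l-z_i$.
To obtain claim iv), we need that, up to a high order, a factor depends on a group of consecutive variables
only through the first and the last of them.
In characteristic $p$, both requirements are met by
$$
(z_l-z_i)^{p^s}=z_l^{p^s}-z_i^{p^s}.
$$
In characteristic zero, every power of $z_l-z_i$ has a term linear in $z_i$, and a substitute is needed.
\end{Remark}

\begin{Remark}
We do not compute the exact value of $\GKdim\LL$, and we do not claim that the exponent 3 is optimal.
\end{Remark}

\subsection{Plan of the proof}
\begin{enumerate}
\item In Section~\ref{Sflat} we construct the substitute mentioned in Remark~\ref{RFrob}. We call it a {\it flat polynomial}.
\item In Section~\ref{SB} products of flat polynomials define an associative algebra $\BB$ with a derivation.
It is a sum of nilpotent ideals, yet a certain sequence of iterated commutators in $\BB$ never vanishes.
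\item In Section~\ref{Sgrowth} we choose the parameters sparsely and estimate the growth of $\BB$.
\item In Section~\ref{Sproof} we pass to prime quotients and finish the proofs.
\end{enumerate}

\section{Flat polynomials}\label{Sflat}
Let $z_t$, $t\in\Z$, be commuting variables.
A polynomial is {\it translation invariant} if it does not change when the same scalar is added to all variables.
Such a polynomial is annihilated by $D:=\sum_t\dd/\dd z_t$.

\subsection{Apolar pairing}
Fix $d\ge 1$. Let $P(c),Q(c)$ be polynomials of degree at most $d$ in an additional variable $c$,
with coefficients in a commutative $K$-algebra.
Their classical {\it apolar pairing}~\cite{GraYou} can be written as
\begin{equation}\label{apolar}
\{P,Q\}:=\frac1{d!}\sum_{r=0}^d(-1)^rP^{(r)}(c)\,Q^{(d-r)}(c).
\end{equation}

\begin{Lemma}\label{Lapolar}
The pairing has the following properties.
\begin{enumerate}
\item $\{P,Q\}$ does not depend on $c$.
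\item If $(c-\alpha)^\mu$ divides $P$, $(c-\alpha)^{\mu'}$ divides $Q$, and $\mu+\mu'>d$, then $\{P,Q\}=0$.
\item $\{c^d,(c-1)^d\}=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The derivative of the sum in~\eqref{apolar} telescopes to $PQ^{(d+1)}+(-1)^dP^{(d+1)}Q=0$.
To prove ii), put $c=\alpha$. A nonzero term requires $r\ge\mu$ and $d-r\ge\mu'$, which is impossible.
To prove iii), put $c=0$. Only the term with $r=d$ remains.
\end{proof}

\subsection{Construction of flat polynomials}
Fix integers $k,n\ge 1$ and $1\le i\le k<l\le 2k$. We call $n$ the {\it scale}. Put $d:=2kn$.
For $\mu\ge 0$ define
$$
A_\mu(c;\alpha,\beta):=\sum_{r=0}^n\binom{\mu+n}{r}(\alpha-\beta)^r(c-\alpha)^{n-r}.
$$
This polynomial is homogeneous of degree $n$.
The binomial formula for $c-\beta=(c-\alpha)+(\alpha-\beta)$ gives
\begin{equation}\label{move}
(c-\alpha)^\mu A_\mu(c;\alpha,\beta)\equiv(c-\beta)^{\mu+n}\pmod{(\alpha-\beta)^{n+1}}.
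\end{equation}
Thus, up to a high order, multiplication by $A_\mu$ moves a multiple root from $\alpha$ to $\beta$.
We move one root from $z_i$ to $z_k$ and another from $z_l$ to $z_{k+1}$, one position at a time. Set
$$
\mu_t:=\begin{cases} d-(k-t)n, & 1\le t\le k;\\ d-(t-k-1)n,\quad & k<t\le 2k.\end{cases}
$$
Note that $\mu_t\ge (k+1)n>d/2$ for all $t$. Define
\begin{equation}\label{PQ}
\begin{split}
P(c)&:=(c-z_i)^{\mu_i}\prod_{t=i}^{k-1}A_{\mu_t}(c;z_t,z_{t+1}),\\
Q(c)&:=(c-z_l)^{\mu_l}\prod_{t=k+2}^{l}A_{\mu_t}(c;z_t,z_{t-1}).
\end{split}
\end{equation}
Both polynomials are homogeneous of degree $d$ in $c,z_1,\dots,z_{2k}$.
The {\it flat polynomial} is
$$
G=G_{i,l}^{k,n}(z_1,\dots,z_{2k}):=\{P,Q\}.
$$

\begin{Lemma}\label{LG}
The flat polynomial has the following properties.
\begin{enumerate}
\item $G$ is translation invariant and homogeneous of even degree $d$.
\item $G$ is divisible by $z_l-z_i$.
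\item $G(0,\dots,0,1,\dots,1)=1$, where there are $k$ zeros and $k$ units.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each term of~\eqref{apolar} is homogeneous of degree $d$
and depends only on the differences of $c,z_1,\dots,z_{2k}$.
Since the sum does not depend on $c$, we get i).
If $z_i=z_l$, then $G=0$ by Lemma~\ref{Lapolar}, because $\mu_i+\mu_l>d$.
Finally, $A_\mu(c;\alpha,\alpha)=(c-\alpha)^n$.
Hence, $P=c^d$ and $Q=(c-1)^d$ at the point of claim iii).
\end{proof}

\subsection{Coefficient modules}
Consider an interval $S=[a,b]\subset\Z$. Put $R_S:=K[z_a,z_b]$, and let $\mm_S$ be the ideal of
$K[z_a,z_{a+1},\dots,z_b]$ generated by all its variables.
Write a polynomial $f$ as a polynomial in the variables $z_t$, $t\notin S$, with coefficients in $K[z_a,\dots,z_b]$.
Denote by $C_S(f)$ the $R_S$-module generated by these coefficients. Clearly,
\begin{equation}\label{mult}
C_S(fg)\subset C_S(f)\,C_S(g).
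\end{equation}
The next lemma justifies the term ``flat''.

\begin{Lemma}\label{Lflat}
Let $G=G_{i,l}^{k,n}$ and let $S=[a,b]\subset\Z$ be any interval.
\begin{enumerate}
\item $C_S(G)$ is contained in an $R_S$-module with at most $(d+1)^2$ generators.
\item Suppose that $\{k,k+1\}\not\subset S$.
Then $C_S(G)$ is contained in an $R_S$-module with at most $d+1$ generators. Moreover,
$$C_S(G)\subset R_S+\mm_S^{n+1}.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $P=P_1P_2$, where $P_1$ is the product of those factors in~\eqref{PQ}
all of whose $z$-variables have indices in $S$.
Each factor involves one variable $z_t$ or two consecutive ones.
Therefore, among the variables indexed by $S$, only $z_a$ and $z_b$ can occur in $P_2$.
Decompose $Q=Q_1Q_2$ in the same way. Write $P_1=\sum_r p_rc^r$ and $Q_1=\sum_s q_sc^s$,
where $r\le\deg_cP_1$ and $s\le\deg_cQ_1$. By bilinearity,
$$
G=\sum_{r,s}p_rq_s\,\{c^rP_2,\,c^sQ_2\}.
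$$
Hence, $C_S(G)\subset\sum_{r,s}R_S\,p_rq_s$, and i) follows.

In case ii), either $b\le k$ or $a\ge k+1$. The two cases are symmetric, so let $b\le k$.
Then $Q_1=1$ and $C_S(G)\subset\sum_rR_S\,p_r$.
It remains to prove that $p_r\in R_S+\mm_S^{n+1}$.
If $i>b$, then $P_1=1$. Otherwise, put $a':=\max\{a,i\}$. Repeated use of~\eqref{move} yields
\begin{equation}\label{telescope}
(c-z_{a'})^{\mu_{a'}}\prod_{t=a'}^{b-1}A_{\mu_t}(c;z_t,z_{t+1})\equiv(c-z_b)^{\mu_b}\pmod{\mm_S^{n+1}[c]}.
\end{equation}
If $a\le i$, the left hand side is $P_1$, and we are done.
If $i<a$, the left hand side is $(c-z_a)^{\mu_a}P_1$.
Let $\bar R$ be the image of $R_S$ in $K[z_a,\dots,z_b]/\mm_S^{n+1}$.
By~\eqref{telescope}, the image of $P_1$ is the quotient of a polynomial of $\bar R[c]$
by a monic polynomial of $\bar R[c]$.
Division with remainder by a monic polynomial is possible and unique over any commutative ring.
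Thus, the image of $P_1$ belongs to $\bar R[c]$.
\end{proof}

\section{An associative algebra with a derivation}\label{SB}

\subsection{Polynomials $F_j$}
For each {\it level} $j\ge 0$ choose an odd integer $e_j\ge 1$ and scales $n(j,i,l)\ge 1$,
where $1\le i\le 2^j<l\le 2^{j+1}$.
In this section these parameters are arbitrary. Writing $k=2^j$, put
$$
H_j(z_1,\dots,z_{2k}):=(z_{k+1}-z_k)^{e_j}\prod_{1\le i\le k<l\le 2k}G_{i,l}^{k,\,n(j,i,l)}.
$$
By Lemma~\ref{LG}, $H_j$ is translation invariant and homogeneous of an odd degree $m_j$, and
\begin{equation}\label{Hone}
H_j(0,\dots,0,1,\dots,1)=1.
\end{equation}
Define polynomials $F_j$ in $2^j$ variables by $F_0:=1$ and
\begin{equation}\label{Fj}
F_{j+1}(z_1,\dots,z_{2k}):=F_j(z_1,\dots,z_k)\,F_j(z_{k+1},\dots,z_{2k})\,H_j(z_1,\dots,z_{2k}),\qquad k=2^j.
\end{equation}
By induction, $F_j$ is homogeneous, translation invariant,
and divisible by $z_l-z_i$ for all $1\le i<l\le 2^j$.

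\subsection{Algebra $\BB$}
Let $\FF$ be the free associative algebra without unit on $y_0,y_1,y_2,\dots$,
with the derivation $\delta(y_r):=y_{r+1}$.
A word $y_{r_1}\cdots y_{r_q}$ has {\it length} $q$ and {\it weight} $r_1+\cdots+r_q$.
Its {\it degree} is the sum of its length and weight.
Pair the words of length $q$ with polynomials in $q$ variables:
$$
\langle y_{r_1}\cdots y_{r_q},\,f\rangle:=
\frac{\dd^{r_1+\cdots+r_q}f}{\dd z_1^{r_1}\cdots\dd z_q^{r_q}}(0,\dots,0).
$$
Then $\langle\delta(w),f\rangle=\langle w,Df\rangle$.
Let $\lambda_j:\FF\to K$ be the linear function equal to $\langle\,\cdot\,,F_j\rangle$ on words of length $2^j$
and to zero on all other words. Since $DF_j=0$, we have $\lambda_j\circ\delta=0$. Put
$$
J:=\{f\in\FF\mid \lambda_j(ufv)=0\ \text{for all $j\ge0$ and all words $u,v$, possibly empty}\}.
$$
This is an ideal. It is homogeneous in length and weight,
because each $\lambda_j$ is supported on one length and one weight.
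It is $\delta$-stable, because for $f\in J$ we get
$$
\lambda_j(u\,\delta(f)\,v)=-\lambda_j(\delta(u)fv)-\lambda_j(uf\delta(v))=0.
$$
Thus, $\BB:=\FF/J$ is graded by degree and has a derivation $\delta$ of degree one.
We keep the notation $y_r$ for the images of the generators.

\begin{Lemma}\label{Lnil}
Let $Y_r$ be the ideal of $\BB$ generated by $y_r$, $r\ge 0$. Then $Y_r^{2r+2}=0$.
In particular, $Y_0^2=0$.
\end{Lemma}
\begin{proof}
Put $q=2r+2$. It suffices to show that $\lambda_j(w)=0$ for any word $w$ of length $2^j$
having the letter $y_r$ in some $q$ positions.
The polynomial $F_j$ is divisible by the product of all differences of the respective $q$ variables.
Hence, each monomial of $F_j$ has total degree at least $q(q-1)/2>qr$ in these variables.
But $\lambda_j(w)$ is a multiple of the coefficient of a monomial whose total degree in them is $qr$.
\end{proof}

\subsection{A nonvanishing sequence of commutators}
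Define elements
\begin{equation}\label{bj}
b_0:=y_0,\qquad b_{j+1}:=[b_j,\delta^{m_j}(b_j)],\quad j\ge 0.
\end{equation}
Each $b_j$ is homogeneous in degree and is a combination of words of length $2^j$.

\begin{Lemma}\label{Lbj}
For every $j\ge 0$, the element $b_j$ is nonzero in $\BB$.
\end{Lemma}
\begin{proof}
Consider $b_j$ as an element of $\FF$. We show by induction that $\lambda_j(b_j)\ne 0$. We have $\lambda_0(b_0)=1$.
Let $k=2^j$ and $m=m_j$.
Denote by $D'$ and $D''$ the sums of partial derivatives in $z_1,\dots,z_k$ and in $z_{k+1},\dots,z_{2k}$, respectively.
Since $H_j$ is homogeneous of degree $m$, equality~\eqref{Hone} gives $(D'')^mH_j=m!$.
Since $(D'+D'')H_j=0$ and $m$ is odd, we also get $(D')^mH_j=-m!$.
Both $D'$ and $D''$ annihilate the first two factors in~\eqref{Fj}. Therefore,
\begin{align*}
\lambda_{j+1}\big(b_j\,\delta^m(b_j)\big)&=\langle b_jb_j,(D'')^mF_{j+1}\rangle=m!\,\lambda_j(b_j)^2,\\
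\lambda_{j+1}\big(\delta^m(b_j)\,b_j\big)&=\langle b_jb_j,(D')^mF_{j+1}\rangle=-m!\,\lambda_j(b_j)^2.
\end{align*}
Thus, $\lambda_{j+1}(b_{j+1})=2\,m!\,\lambda_j(b_j)^2\ne 0$.
\end{proof}

\section{Growth of the algebra $\BB$}\label{Sgrowth}

\subsection{Choice of parameters}
Arrange all parameters in one sequence: the scale of level 0, then $e_0$,
then the scales of level 1 in any order, then $e_1$, and so on.
For a scale $n$ of level $h$, let $d(n)=2^{h+1}n$ be the degree of the respective flat polynomial.
For a term $\nu$ of the sequence, put
$$
W(\nu):=\prod_{\text{scales $n$ preceding $\nu$}}(d(n)+2)^4.
$$
This number depends on the preceding terms only.
Since $\omega$ tends to infinity, we can choose the terms one by one so that
the sequence is strictly increasing, all $e_h$ are odd, and
\begin{equation}\label{sparse}
\omega(\nu)\ge 8^{h+3}\,W(\nu)+1\qquad\text{for each term $\nu$ of level $h$.}
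\end{equation}

\subsection{Upper bound}
\begin{Theorem}\label{Tgrowth}
With the parameters chosen above, $\gamma_\BB(N)+1\le N^3\omega(N)$ for all $N\ge n(0,1,2)$.
\end{Theorem}
\begin{proof}
Fix $N$. Let $\nu$ be the last term of the sequence not exceeding $N$,
and let $j$ be the least index with $e_j>N$.
Then either $\nu=e_{j-1}$ or $\nu$ is a scale of level $j$.

First, we express the problem in terms of coefficient modules.
Let $V_q\subset\BB$ be spanned by the words of length $q$ and weight at most $N$.
Then $\gamma_\BB(N)\le\sum_q\dim V_q$.
By definition of $J$, the dual space $V_q^*$ is spanned by the functions $f\mapsto\lambda_g(ufv)$,
where $g\ge 0$ and the words $u,v$ have total length $2^g-q$.
Let $S\subset[1,2^g]$ be the interval of positions occupied by $f$.
Such a function is the pairing of $f$ with an element of $C_S(F_g)$,
the variables indexed by $S$ being renamed as $z_1,\dots,z_q$.
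It depends only on the class of this element modulo $\mm_S^{N+1}$.

Second, we show that few intervals matter.
Call $[2^{h+1}s+1,\,2^{h+1}(s+1)]$, $s\ge 0$, a {\it segment of level $h$}.
Its {\it middle pair} is $\{t,t+1\}$, where $t=2^{h+1}s+2^h$.
By~\eqref{Fj}, $F_g$ is the product, over all segments inside $[1,2^g]$,
of the polynomials $H_h$ in the variables of the segment, $h$ being its level.
If $S$ contains the middle pair $\{t,t+1\}$ of a segment of level $h\ge j$,
then the factor $(z_{t+1}-z_t)^{e_h}$ shows that $C_S(F_g)\subset\mm_S^{N+1}$.
Such intervals contribute nothing, so we assume that
\begin{equation}\label{nomiddle}
\text{$S$ contains no middle pair of a segment of level at least $j$.}
\end{equation}
In particular, $S$ contains no pair $\{t,t+1\}$ with $2^j\mid t$.
After a shift by a multiple of $2^{j+1}$, which preserves the segments of levels at most $j$,
it becomes one of at most $4^{j+1}$ subintervals of $[1,2^{j+1}]$.

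Third, we apply~\eqref{mult} to the factors of $F_g$, working modulo $\mm_S^{N+1}$.
\begin{enumerate}
\item A factor $(z_{t+1}-z_t)^{e_h}$ gives a cyclic module if $\{t,t+1\}\subset S$.
Otherwise, its module lies in $R_S$.
\item A flat polynomial whose segment is contained in $S$ gives a cyclic module.
If its segment is disjoint from $S$, its module lies in $R_S$.
\item A flat polynomial of scale greater than $N$ has level at least $j$.
By~\eqref{nomiddle} and Lemma~\ref{Lflat}~ii), its module lies in $R_S$ modulo $\mm_S^{N+1}$.
This covers all flat polynomials of levels greater than $j$.
\item Only one segment of level $j$ meets $S$.
By~\eqref{nomiddle} and Lemma~\ref{Lflat}~ii),
each of its flat polynomials of scale $n\le N$ requires at most $d(n)+1$ generators.
\item For each $h<j$, at most two segments of level $h$ meet $S$ without being contained in $S$.
By Lemma~\ref{Lflat}~i), each of their flat polynomials of scale $n$ requires at most $(d(n)+1)^2$ generators.
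\end{enumerate}
In cases iv) and v), add the generator 1.
Then the estimate also covers small $g$, when the respective segment does not occur in $F_g$.
The product of the modules so obtained contains $C_S(F_g)$ modulo $\mm_S^{N+1}$,
and it depends only on the shifted interval $S\subset[1,2^{j+1}]$.

Let us count its generators. The scales preceding $\nu$ contribute a factor of at most $W(\nu)$.
If $\nu$ is itself a scale, it falls under iv) and contributes at most
$d(\nu)+2\le 2^{j+2}N$.
So, in both cases there are at most $2^{j+2}W(\nu)N$ generators.
The image of a cyclic $R_S$-module modulo $\mm_S^{N+1}$ has dimension at most $(N+1)^2\le 4N^2$.
Summing over the shifted intervals of all lengths, we obtain
$$
\gamma_\BB(N)\le\sum_q\dim V_q^*\le 4^{j+1}\cdot 2^{j+2}W(\nu)N\cdot 4N^2=8^{j+2}\,W(\nu)N^3.
$$
The level of $\nu$ is at least $j-1$.
By~\eqref{sparse}, $\gamma_\BB(N)+1\le\omega(\nu)N^3\le\omega(N)N^3$.
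\end{proof}

\section{Prime quotients: proof of the main result}\label{Sproof}
The last step is the standard argument that an ideal maximal among those avoiding an $m$-system is prime~\cite{McCoy49}.

\begin{proof}[Proof of Theorem~\ref{T_main}]
Take the parameters of Section~\ref{Sgrowth}.
Consider the semidirect product $Kx\oplus\BB^{(-)}$, where $[x,f]=\delta(f)$ for $f\in\BB$, and $\deg x=1$.
Put $y:=y_0$ and $M:=\Lie(x,y)$. Then $M$ is graded and
$$
M=Kx\oplus M',\qquad M':=\Lie(y_0,y_1,y_2,\dots)\subset\BB,
$$
where $M'$ is the ideal of $M$ generated by $y$.
The ideal of $M'$ generated by $y_r$ lies in $Y_r$.
By Lemma~\ref{Lnil}, it is nilpotent, and it is abelian for $r=0$.
The sum of these ideals contains all $y_r$, so it equals $M'$.

The homogeneous elements $b_j$ belong to $M'$ and are nonzero by Lemma~\ref{Lbj}.
By Zorn's lemma, there is an ideal $T$ maximal among the homogeneous ideals of $M$ that contain no $b_j$.
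Define $\LL:=M/T$, and keep the notation $x,y,b_j$ for the images.

Let us prove i). By maximality of $T$, a nonzero homogeneous ideal of $\LL$ contains some $b_j$.
By~\eqref{bj}, it contains all subsequent elements of this sequence.
Hence, two nonzero homogeneous ideals $U,V$ contain a common element $b_j$, and
$$
0\ne b_{j+1}=[b_j,(\operatorname{ad}x)^{m_j}(b_j)]\in[U,V].
$$
Now let $U,V$ be arbitrary nonzero ideals.
The highest homogeneous components of their elements span nonzero homogeneous ideals $\bar U,\bar V$.
The equality $[U,V]=0$ would imply $[\bar U,\bar V]=0$, which is impossible. Thus, $\LL$ is prime.

The ideal $\II$ is the image of $M'$. So, it is a sum of its nilpotent ideals, and $\LL=Kx+\II$.
A prime algebra is not a sum of nilpotent ideals, hence $\II\ne\LL$. This proves ii).
Claim iii) holds because $y=b_0\ne0$ in $\LL$.
Finally, $\gamma_\LL(n)\le\gamma_M(n)\le\gamma_\BB(n)+1$, and iv) follows from Theorem~\ref{Tgrowth}.
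\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_diff}]
Let $A$ be the quotient of $\BB$ by an ideal maximal among the homogeneous $\delta$-stable ideals that contain no $b_j$.
Two nonzero homogeneous $\delta$-stable ideals $U,V$ of $A$ both contain $b_j$ and $\delta^{m_j}(b_j)$ for some $j$.
Hence, $0\ne b_{j+1}\in UV$.
The highest components of the elements of a $\delta$-stable ideal span a $\delta$-stable ideal,
so $A$ is $\delta$-prime by the argument above.
The remaining claims follow from Lemma~\ref{Lnil} and Theorem~\ref{Tgrowth}.
\end{proof}

\end{document}
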